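\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CS}{\mathcal{S}}\newcommand{\msi}{\mathscr{I}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fg}{\mathfrak{g}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\ord}{\mathrm{ord}}\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\End}{\mathrm{End}}\newcommand{\rank}{\mathrm{rank}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ov}{\overline}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

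\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-vanishing theorems for twists of Gross curves by non-principal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\equiv 7 \bmod 8$ be a prime, let $h$ be the class number of $K=\BQ(\sqrt{-q})$, and let $A$ be the Gross elliptic curve with complex multiplication by the ring of integers of $K$. We prove that the quadratic twist of $A$ of prime conductor $\ell$ has the least analytic and algebraic rank which the root numbers permit, and finite Tate--Shafarevich group, for every $\ell$ outside an explicit set of primes of density $1/(8h)$. When $h$ is prime, the same holds for all twists by products of odd non-principal split primes. The proof uses the fact that the singular moduli of $K$ stay distinct modulo a prime above $2$. This forces many branches of the $2$-adic $L$-function of $K$ to be units.
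\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $q\equiv 7 \bmod 8$, and put $K=\BQ(\sqrt{-q})\subset\BC$. We denote by $\CO_K$ its ring of integers, by $\fq$ the ideal $\sqrt{-q}\,\CO_K$, and by $C$ its class group, whose order $h$ is odd. Put $F=\BQ(j(\CO_K))$, so that $H=KF$ is the Hilbert class field of $K$. Let $A/F$ be the $\BQ$-curve of Gross \cite{Gr}, which has complex multiplication by $\CO_K$ and minimal discriminant $(-q^3)$. For a square free integer $d\equiv 1\bmod 4$ prime to $q$, let $A^{(d)}$ be its twist by $F(\sqrt d)/F$. Then $L(A^{(d)}/F,s)$ is a product of $h$ Hecke $L$-series, each of root number $\sgn(d)$. We say that $A^{(d)}$ has \emph{minimal rank} if $\Sha(A^{(d)}/F)$ is finite and
\[
\ord_{s=1}L(A^{(d)}/F,s)=\rank\, A^{(d)}(F)=\begin{cases}0&\text{if } d>0,\\ h&\text{if } d<0.\end{cases}
\]
Rohrlich \cite{Ro1} showed that $L(A/F,1)\neq 0$. When $q\equiv 7\bmod 16$, Coates and Li \cite{CL} proved that $L(A^{(d)}/F,1)\neq0$ if $d$ is a product of primes $\equiv 1\bmod 4$ which are inert in $K$, and Kezuka and Li \cite{KL} extended this to all $q\equiv 7\bmod 8$. The purpose of this paper is to treat the primes which split in $K$. For an odd prime $\ell$, put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

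\begin{thm}\label{main}
Let $\ell\neq q$ be an odd prime which does not split completely in the field $H(\sqrt{-1},\sqrt[4]{-q})$, of degree $8h$ over $\BQ$. Then $A^{(\ell^*)}$ has minimal rank. In particular, this holds for every odd prime $\ell$ which is not of the form $x^2+qy^2$.
\end{thm}

\noindent Thus, for any $\epsilon>0$ and all sufficiently large $q$, both Goldfeld's prediction and the rank part of the Birch--Swinnerton-Dyer conjecture hold for a set of prime twists of $A$ of density greater than $1-\epsilon$. Some primes do have to be excluded, as the example at the end of the paper shows.

The theorem comes from a more general one, which allows any number of prime factors. Fix an embedding of $\ov{\BQ}$ into $\BC_2$, and let $\msi$ be the ring of integers of $\BC_2$, with maximal ideal $\fm$. The singular moduli $j(a)$, for $a\in C$, are units of $\msi$. We call a character $\nu$ of $C$ \emph{regular} if
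\begin{equation}\label{reg}
\sum_{a\in C}\frac{\nu(a)}{j(a)}\not\equiv 0 \bmod \fm .
\end{equation}
Let $\CS_\nu$ be the set of primes $\fl\nmid 2$ of $K$ with $\nu(\fl)\neq 1$. If $\nu$ has order $m$, this set has density $1-1/m$. It contains neither $\fq$ nor any inert prime. Finally, let $\Phi$ be the set of the $h$ Hecke characters of $K$ whose $L$-series have product $L(A/F,s)$.

\begin{thm}\label{general}
The regular characters generate the character group of $C$. For each regular character $\nu\neq1$, the following assertions hold.
\begin{enumerate}
\item[(i)] Let $d\equiv 1\bmod 4$ be a square free integer, of either sign, such that all primes of $K$ dividing $d$ lie in $\CS_\nu$. Then $A^{(d)}$ has minimal rank.
\item[(ii)] Let $\chi$ be a ray class character of $K$ of $2$-power order, unramified outside $\CS_\nu$, with $\chi(\fq)\neq -1$. Then $L(\phi\chi,1)\neq 0$ for all $\phi\in\Phi$.
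\end{enumerate}
\end{thm}

\begin{cor}\label{cyclic}
Suppose that $h$ is prime or, more generally, that $C$ is cyclic of prime power order $h>1$. Then {\rm (i)} and {\rm (ii)} hold with $\CS_\nu$ replaced by the set of all non-principal primes of $K$ not dividing $2$.
\end{cor}

\noindent By the theorem of Burungale and Flach \cite{BF}, the full Birch--Swinnerton-Dyer formula follows for all the above twists with $d>0$.

Let us compare this with earlier work. The analytic results of Yang \cite{Ya} and of Miller and Yang \cite{MY} require $|d|$ to be less than a small power of $q$. Smith's theorem \cite{Sm}, combined with the converse theorems of \cite{BT}, \cite{BT2}, \cite{OA}, concerns a set of density one of all the twists of an elliptic curve over $\BQ$. Results of that type give no information on twists by primes. The arguments of \cite{CL} and \cite{KL} use one particular prime above $2$ in the field of values of $\phi$, which in our terms belongs to $\nu=1$. Descent at that prime, together with the converse theorems of \cite{BT} and \cite{BCST}, settles a set of primes $\ell$ of density $7/8$, as we recall in \S5. For $q=7$, where our method adds nothing, see \cite{CLTZ}.

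We work instead at the remaining primes above $2$, which belong to the characters $\nu\neq1$. There the Euler factors at $\CS_\nu$ are units, so that a single congruence controls all the twists. Primes with odd Hecke eigenvalue were used in this way by Ono \cite{On} and by Kriz and Li \cite{KrL}, under a starting hypothesis which has to be checked for each curve. The new point here is that the starting hypothesis is exactly \eqref{reg}, and that it holds for sufficiently many $\nu$ for every $q$. Fourier inversion of the values of a modular form at CM points is familiar from the work of Hida \cite{Hi} and of Burungale and Hida \cite{BH}. In our case, the only geometric input is Deuring's theory of reduction. For negative $d$ we use Rubin's formula \cite{Ru}, in the form due to Bertolini, Darmon and Prasanna \cite{BDP}. We do not reach a set of primes of density one for any fixed $q$, and the method does not apply when $q\equiv 3\bmod 8$.

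\section{Preliminaries}

We regard $\ov\BQ$ as a subfield of both $\BC$ and $\BC_2$, and normalize the valuation of $\BC_2$ by $\ord(2)=1$. We have $2\CO_K=\fp\fp^*$, where $\fp=\fm\cap\CO_K$. A Hecke character $\lambda$ of $K$ has type $(a,b)$ if $\lambda((\alpha))=\alpha^a\ov{\alpha}^{\,b}$ for all $\alpha$ congruent to $1$ modulo its conductor. We put $\lambda^*(\fa)=\lambda(\ov\fa)$. For a character $\nu$ of $C$, we have $\nu^*=\nu^{-1}$.

Let $\varepsilon$ be the quadratic character of $(\CO_K/\fq)^\times$. The set $\Phi$ consists of the Hecke characters $\phi$ of conductor $\fq$ such that
\begin{equation}\label{can}
\phi((\alpha))=\varepsilon(\alpha)\alpha\quad\text{for all $\alpha$ prime to $\fq$.}
\end{equation}
The values of each $\phi$ generate an extension of $K$ of degree $h$, and so $\Gal(\ov\BQ/K)$ permutes $\Phi$ transitively (see \cite{Gr}, \cite{Ro2}). Since $h$ is odd, each element of $\BZ_2^\times$ has a unique $h$-th root in $\BZ_2^\times$. Taking this root of $\phi(\fa^h)$ for $\fa$ prime to $2q$, we obtain a unique $\phi_0\in\Phi$ whose values on such ideals lie in $\BZ_2^\times$. The elements of $\Phi$ are the products $\nu\phi_0$, where $\nu$ runs over the characters of $C$.

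From now on, $d$ denotes a square free integer $\equiv 1\bmod 4$ which is prime to $q$, and $\chi_d$ is the character of $K(\sqrt d)/K$. By \cite{Gr}, we have
\begin{equation}\label{fact}
L(A^{(d)}/F,s)=\prod_{\phi\in\Phi}L(\phi\chi_d,s).
\end{equation}
The theta series of the $\phi\chi_d$ form one Galois orbit of newforms of weight $2$ on $\Gamma_0(q^2d^2)$, with root number $\sgn(d)$. The corresponding abelian variety is isogenous to the restriction of scalars of $A^{(d)}$ from $F$ to $\BQ$. Note also that
\begin{equation}\label{sign}
\chi_d(\fq)=\left(\frac dq\right)=\sgn(d)\quad\text{if all prime factors of $d$ split in $K$.}
\end{equation}

\begin{lem}\label{conj}
{\rm (i)} Let $\chi$ be a ray class character of $2$-power order. If $L(\phi\chi,1)\neq0$ for one $\phi\in\Phi$, then the same is true for all $\phi\in\Phi$.

{\rm (ii)} If $\ord_{s=1}L(\phi\chi_d,s)\leq 1$ for one $\phi\in\Phi$, then $A^{(d)}$ has minimal rank.
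\end{lem}

\begin{proof}
The values of $\chi$ generate an extension of $K$ of $2$-power degree, and those of $\phi$ an extension of odd degree $h$. Hence the characters $\phi\chi$, for $\phi\in\Phi$, are conjugate over $K$. By Shimura \cite[Theorem 1]{Sh}, the non-vanishing of a critical $L$-value of a newform is preserved by conjugation. This proves (i). For newforms of weight $2$ with trivial character, the property of having a simple zero at $s=1$ is also preserved, by \cite[V, Corollary 1.3]{GZ}. Assertion (ii) therefore follows from \eqref{fact} and the theorem of Gross--Zagier and Kolyvagin--Logachev \cite{KoL}, which gives the rank and the finiteness of $\Sha$ for the abelian variety of such a newform of analytic rank at most one.
\end{proof}

The next lemma goes back to Deuring. We include the short proof, since everything depends on it.

\begin{lem}\label{deuring}
The numbers $j(a)$, for $a\in C$, are units of $\msi$, and they are distinct modulo $\fm$.
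\end{lem}

\begin{proof}
For a fractional ideal $\fa$, let $\widetilde E_\fa/\ov\BF_2$ be the reduction of a good model of $\BC/\fa$. It is ordinary because $2$ splits in $K$, and in characteristic $2$ this means that its $j$-invariant is non-zero. Its endomorphism ring is an imaginary quadratic order containing $\CO_K$, and so equals $\CO_K$.

Suppose that $j(\fa)\equiv j(\fb)\bmod\fm$. We may assume that $\fb=\fa\fc^{-1}$, where $\fc$ is integral and prime to $2$. The natural isogeny $\widetilde E_\fa\to\widetilde E_\fb$ has degree $N\fc$, and its kernel is isomorphic to $\CO_K/\fc$ as an $\CO_K$-module. On composing it with an isomorphism $\widetilde E_\fb\simeq\widetilde E_\fa$, we obtain an element $\alpha\in\CO_K$ of norm $N\fc$ which annihilates $\CO_K/\fc$. Thus $\fc=(\alpha)$, and $\fa$ and $\fb$ lie in the same class.
\end{proof}

\begin{prop}\label{generate}
The regular characters generate the character group of $C$. Equivalently, for each $c\neq1$ in $C$ there is a regular $\nu$ with $\nu(c)\neq1$.
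\end{prop}

\begin{proof}
Write $S(\nu)$ for the sum in \eqref{reg}. As $h$ is odd, Fourier inversion gives
\[
\frac1{j(a)}\equiv\frac1h\sum_{\nu\ \mathrm{regular}}S(\nu)\nu(a)^{-1}\bmod\fm .
\]
If $\nu(c)=1$ for all regular $\nu$, the right hand side takes the same value at $c$ and at the trivial class. Then $c=1$ by Lemma \ref{deuring}.
\end{proof}

\section{A congruence for the Katz measure}

For an integral ideal $\ff$ prime to $2$, let $G(\ff)$ be the Galois group over $K$ of the union of the ray class fields modulo $2^n\ff$, for $n\geq1$. Write $\sigma_\fa$ for the Artin symbol of an ideal $\fa$ prime to $2\ff$. If $\lambda$ is a Hecke character of type $(a,b)$ and of conductor dividing $\ff$, the map $\sigma_\fa\mapsto\lambda(\fa)$ extends to a continuous character $G(\ff)\to\msi^\times$, again denoted by $\lambda$. We write $L_\fg(\lambda,s)$ for the $L$-series without its Euler factors at the primes dividing $\fg$.

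Choose $\Omega\in\BC^\times$ so that the pair $(\BC/\Omega\CO_K,dz)$ is defined over $\ov\BQ$, and $dz$ generates the invariant differentials of a model with good reduction over $\msi$. We use the measure of Katz \cite{Ka}, in the form given by de Shalit \cite[II, Theorems 4.12 and 4.14]{dS}, for the split prime $2$.

\begin{thm}\label{katz}
There exist a unit $\Omega_2$ of $\msi$ and, for each $\ff$ prime to $2$, an $\msi$-valued measure $\mu_\ff$ on $G(\ff)$, with the following properties.
\begin{enumerate}
\item[(i)] If $\lambda$ has conductor dividing $\ff$ and type $(a,b)$ with $0\leq-b<a$, then
\[
\Omega_2^{b-a}\int_{G(\ff)}\lambda\,d\mu_\ff=\Omega^{b-a}\Big(\frac{\sqrt q}{2\pi}\Big)^{b}(a-1)!\Big(1-\frac{\lambda(\fp)}2\Big)L_{\ff\fp^*}(\lambda^{-1},0).
\]
\item[(ii)] If $\ff$ divides $\fg$, the image of $\mu_\fg$ on $G(\ff)$ is $\prod(1-\sigma_\fl^{-1})\cdot\mu_\ff$, where $\fl$ runs over the primes dividing $\fg$ but not $\ff$.
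\end{enumerate}
\end{thm}

\noindent The ideal $\ff=(1)$ is allowed here. There is no pole, because the Euler factor at $\fp^*$ has been removed. We write $\mu_1$ for the corresponding measure.

\begin{prop}\label{mass}
A character $\nu$ of $C$ is regular if and only if $\int_{G(1)}\nu\,d\mu_1$ is a unit of $\msi$.
\end{prop}

\begin{proof}
The character $\lambda=\nu\phi_0^4$ has conductor $(1)$ and type $(4,0)$, and it is congruent to $\nu$ modulo $\fm$ as a function on $G(1)$. Also $\ord(\lambda(\fp))=4$. Hence Theorem \ref{katz} gives
\begin{equation}\label{m1}
\int\nu\,d\mu_1\equiv\int\lambda\,d\mu_1=u\cdot 6\,\Omega^{-4}L_{\fp^*}(\lambda^{-1},0)\bmod\fm,
\end{equation}
where $u$ is a unit. The series for $L_{\fp^*}(\lambda^{-1},0)$ converges absolutely.

Let $\fa$ run over integral ideals prime to $2q$ which represent the classes of $C$, and put $\Lambda_\fa=\Omega\fa^{-1}$. The integral ideals prime to $\fp^*$ in the class of $\fa$ are the $\alpha\fa$ with $\alpha\in\fa^{-1}\setminus\fp^*\fa^{-1}$, each occurring twice. For a lattice $\Lambda$, let $c_4(\Lambda)=720\sum_{0\neq w\in\Lambda}w^{-4}$ and $\Delta(\Lambda)$ be the usual invariants of $(\BC/\Lambda,dz)$. Then
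\begin{equation}\label{m2}
6\,\Omega^{-4}L_{\fp^*}(\lambda^{-1},0)=\sum_\fa\lambda(\fa)^{-1}\,\frac{c_4(\Lambda_\fa)-c_4(\fp^*\Lambda_\fa)}{240}.
\end{equation}
As $\fp^*\Lambda_\fa$ has index $2$ in $\Lambda_\fa$, we can write $\Lambda_\fa=w(\BZ+\BZ z)$ and $\fp^*\Lambda_\fa=w(\BZ+2\BZ z)$, with $z$ in the upper half plane. The Hauptmodul $t=\Delta(2z)/\Delta(z)$ of $\Gamma_0(2)$ satisfies the classical identities
\[
j(z)=\frac{(1+256t)^3}{t},\qquad \frac{E_4(2z)}{E_4(z)}=\frac{1+16t}{1+256t}.
\]
Thus, putting $t_\fa=\Delta(\fp^*\Lambda_\fa)/\Delta(\Lambda_\fa)$, we have
\begin{equation}\label{m3}
\frac{c_4(\Lambda_\fa)-c_4(\fp^*\Lambda_\fa)}{240}=\frac{c_4(\Lambda_\fa)\,t_\fa}{1+256t_\fa},\qquad j(\fa^{-1})=\frac{(1+256t_\fa)^3}{t_\fa}.
\end{equation}

Now consider the two isogenies
\[
\BC/\Omega\CO_K\longrightarrow\BC/\Lambda_\fa\longleftarrow\BC/\fp^*\Lambda_\fa ,
\]
both of which pull $dz$ back to $dz$. They extend to \'etale isogenies of the good models over $\msi$. Indeed, the first has odd degree, and the second divides multiplication by a generator of $\fp^{*h}$, which is a unit of $\msi$. Hence $dz$ generates the invariant differentials on all three models. It follows that $t_\fa$ is a unit, and \eqref{m3} gives $t_\fa\equiv j(\fa^{-1})^{-1}\bmod\fm$.

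In characteristic $2$, the invariant $c_4$ is the fourth power of the Hasse invariant $a_1$. The latter is non-zero for an ordinary curve, and it is preserved by an \'etale isogeny compatible with the differentials. Therefore $c_4(\Lambda_\fa)$ is congruent modulo $\fm$ to the unit $c_4(\Omega\CO_K)$. Since $\lambda(\fa)^{-1}\equiv\nu(\fa^{-1})\bmod\fm$, equations \eqref{m1}--\eqref{m3} yield
\[
\int\nu\,d\mu_1\equiv u\,c_4(\Omega\CO_K)\sum_{\fa}\frac{\nu(\fa^{-1})}{j(\fa^{-1})}\bmod\fm .
\]
This proves the proposition.
\end{proof}

\section{Twists by non-principal primes}

Throughout this section, $\nu\neq1$ is a regular character, and $\fn$ is an integral ideal all of whose prime factors lie in $\CS_\nu$. The Euler factors at the primes dividing $\fn$ will be units. The Euler factor at $\fq$ is not a unit, since $\fq$ is principal. We shall deal with it by comparison with a twist of root number $-1$.

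Fix the square root $\varpi$ of $-q$ in $K$ with $\varpi\equiv-1\bmod\fp^2$. For each $n\geq1$, choose $\alpha_n,\beta_n\in\CO_K$ such that
\[
\alpha_n\equiv1,\quad \beta_n\equiv-1\bmod\fq,\qquad\qquad \alpha_n\equiv\varpi,\quad\beta_n\equiv1\bmod 2^n\fn .
\]
The Artin symbols of the ideals $(\alpha_n)$ and $(\beta_n)$ converge in $G(\fq\fn)$ to elements which we call $\sigma$ and $\tau$, respectively. They are compatible with enlarging $\fn$. The image of $\sigma$ in $G(\fn)$ is $\sigma_\fq$, and that of $\tau$ is trivial. From \eqref{can}, we find
\begin{equation}\label{values}
\phi_0(\sigma)=\varpi,\qquad\phi_0^*(\sigma)=-\varpi,\qquad\phi_0(\tau)=\phi_0^*(\tau)=-1 .
\end{equation}
Let $P$ and $P'$ be the maximal pro-$2$ quotients of $G(\fq\fn)$ and $G(\fn)$. Both $\phi_0$ and $\phi_0^*$ factor through $P$, and every continuous character $P\to\msi^\times$ is congruent to $1$ modulo $\fm$.

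\begin{thm}\label{key}
Let $\lambda:P\to\msi^\times$ be a continuous character such that $\lambda(\tau)=-1$ and $\ord(1-\lambda(\sigma))\leq1$. Then
\[
\ord\Big(\int_{G(\fq\fn)}\nu\lambda\,d\mu_{\fq\fn}\Big)=\ord(1-\lambda(\sigma)).
\]
In particular, the integral is not zero.
\end{thm}

\begin{proof}
For $\fl\in\CS_\nu$, the value $\nu(\fl)$ is a non-trivial root of unity of odd order, so that $1-\nu(\fl)^{-1}$ is a unit. By Theorem \ref{katz}(ii), enlarging $\fn$ by primes of $\CS_\nu$ therefore multiplies the integral by a unit. As $h$ is odd, the fields $H$ and $K(\sqrt{-1})$ are linearly disjoint over $K$. By Chebotarev's theorem, there is a split prime $\ell_0\equiv3\bmod4$ whose two prime factors lie in $\CS_\nu$. We may assume that $\ell_0$ divides $\fn$.

The kernel of $G(\fq\fn)\to G(\fn)$ is a quotient of $(\CO_K/\fq)^\times$, whose Sylow $2$-subgroup is $\{\pm1\}$. Hence the kernel of $P\to P'$ is generated by $\tau$, and it has order $2$ by \eqref{values}. Let $M$ be the image on $P$ of the measure $\nu\mu_{\fq\fn}$, and let $M'$ be the image on $P'$ of $\nu\mu_\fn$. Since $\nu(\fq)=1$, the image of $M$ on $P'$ is $(1-\sigma_\fq^{-1})M'$.

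Choose a continuous section $s:P'\to P$, and put $U=s_*M'$. The measure $M-(1-\sigma^{-1})U$ has image zero on $P'$. Let $V$ be its restriction to $s(P')$. Since $P$ is the disjoint union of $s(P')$ and $\tau s(P')$, we have
\[
M=(1-\sigma^{-1})U+(1-\tau)V,
\]
where $U$ and $V$ are $\msi$-valued. Write $M(\kappa)$, $U(\kappa)$, $V(\kappa)$ for the integrals of a continuous character $\kappa$ of $P$. Then
\begin{equation}\label{split}
M(\kappa)=(1-\kappa(\sigma)^{-1})U(\kappa)+2V(\kappa)\quad\text{whenever }\kappa(\tau)=-1 .
\end{equation}
The residues of $U(\kappa)$ and $V(\kappa)$ modulo $\fm$ do not depend on $\kappa$. Moreover
\[
U(1)=\prod_{\fl\mid\fn}(1-\nu(\fl)^{-1})\int_{G(1)}\nu\,d\mu_1
\]
is a unit, by Proposition \ref{mass}. Thus $U(\kappa)$ is a unit for every $\kappa$.

To find the residue of $V$, take $\kappa_0=\phi_0\chi_{-\ell_0}$. The Hecke character $\psi=\nu\kappa_0$ has root number $-1$, so that $L(\psi^{-1},0)=L(\ov\psi,1)=0$. Hence $M(\kappa_0)=0$ by Theorem \ref{katz}(i). On the other hand, \eqref{sign} and \eqref{values} give $\kappa_0(\tau)=-1$ and $\kappa_0(\sigma)=-\varpi\equiv1\bmod4\msi$. It follows from \eqref{split} that $V(\kappa_0)\in2\msi$. Consequently $V(\kappa)\in\fm$ for every $\kappa$.

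Now take $\kappa=\lambda$ in \eqref{split}. The first term on the right has valuation $\ord(1-\lambda(\sigma))\leq1$, while the second has valuation greater than $1$. The theorem follows.
\end{proof}

For the twists of root number $-1$, we need a value of the measure outside the range of Theorem \ref{katz}(i).

\begin{thm}[Rubin; Bertolini--Darmon--Prasanna]\label{rubin}
Let $d<0$ and $\psi=\phi\chi_d$, with $\phi\in\Phi$. If $\int_{G(d\fq)}\psi^*\,d\mu_{d\fq}\neq0$, then $L'(\psi,1)\neq0$.
\end{thm}

\noindent This is contained in \cite[Theorem 2]{BDP}. That theorem concerns a self-dual character $\psi$ of type $(1,0)$ and root number $-1$, whose conductor is prime to the split prime in question and exactly divisible by the different. It expresses the integral as a non-zero multiple of the square of the logarithm of a Heegner point, which has infinite order precisely when $L'(\psi,1)\neq0$. See also \cite{BCST}, where the same construction is used at all split primes, including $2$.

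\begin{proof}[Proof of Theorem \ref{general} and Corollary \ref{cyclic}]
The first assertion of the theorem is Proposition \ref{generate}.

For (ii), let $\fn$ be the conductor of $\chi$, and take $\lambda=\phi_0\chi$. Then $\lambda(\tau)=-1$, and
\[
\lambda(\sigma)=\varpi\chi(\fq)\equiv-\chi(\fq)\bmod4\msi .
\]
As $\chi(\fq)$ is a root of unity of $2$-power order other than $-1$, we have $\ord(1+\chi(\fq))\leq1$. Thus Theorem \ref{key} applies. By Theorem \ref{katz}(i), the value $L((\nu\lambda)^{-1},0)$ is non-zero, and it is the complex conjugate of $L(\nu\phi_0\chi,1)$. Lemma \ref{conj}(i) now gives (ii).

If $d>0$, assertion (i) follows from (ii), \eqref{sign} and Lemma \ref{conj}(ii). If $d<0$, take $\fn=d\CO_K$ and $\lambda=\phi_0^*\chi_d$. By \eqref{sign} and \eqref{values}, we have $\lambda(\tau)=-1$ and $\lambda(\sigma)=\varpi\equiv-1\bmod4\msi$. Hence the integral of $\nu\lambda$ is non-zero. But $\nu\lambda=\psi^*$, where $\psi=\nu^{-1}\phi_0\chi_d$. Therefore $L'(\psi,1)\neq0$ by Theorem \ref{rubin}, and Lemma \ref{conj}(ii) completes the proof of (i).

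Finally, any generating set of a cyclic group of prime power order contains a generator. Under the hypothesis of the corollary, some regular $\nu$ is therefore injective, and $\CS_\nu$ then consists of all the non-principal primes not dividing $2$.
\end{proof}

We record two further consequences. The first concerns higher weights.

\begin{cor}
Let $d$ be as in Theorem \ref{general}{\rm (i)}. Let $k\geq1$ satisfy $(2k-1,h)=1$ and $(-1)^{k-1}d>0$. Then $L(\phi^{2k-1}\chi_d,k)\neq0$ for all $\phi\in\Phi$.
\end{cor}

\begin{proof}
The character $\lambda=\phi_0^k(\phi_0^*)^{1-k}\chi_d$ has type $(k,1-k)$, and satisfies $\lambda(\tau)=-1$ and $\lambda(\sigma)=\varpi$. Theorems \ref{key} and \ref{katz}(i) give $L(\nu\phi_0^{2k-1}\chi_d,k)\neq0$. As $\nu$ is a $(2k-1)$-th power, this is the assertion for one $\phi$. Shimura's theorem gives it for the others.
\end{proof}

\begin{cor}
Let $J/K$ be a finite abelian $2$-extension, unramified outside $\CS_\nu$, in which $\fq$ splits completely. Then $L(A/HJ,1)\neq0$, the groups $A(HJ)$ and $\Sha(A/HJ)$ are finite, and the full Birch--Swinnerton-Dyer conjecture holds for $A/HJ$.
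\end{cor}

\begin{proof}
The value $L(A/HJ,1)$ is the product of the numbers $|L(\phi\chi,1)|^2$, where $\phi\in\Phi$ and $\chi$ runs over the characters of $\Gal(J/K)$. It is non-zero by Theorem \ref{general}(ii). The torsion points of $A$ generate over $HJ$ an abelian extension of $K$, and so the other assertions follow from \cite[Theorem 1.1 and Corollary 1]{BF}.
\end{proof}

\noindent Even when $C$ is not cyclic, $\nu$ can be chosen so that the density of $\CS_\nu$ tends to $1$ as $q\to\infty$. Indeed, a generator of a positive power of $\fp$ is not rational, and so has norm at least $q/4$. Thus the exponent of $C$ is at least $\log_2(q/4)$. By Proposition \ref{generate}, this exponent is the least common multiple of the orders of the regular characters, and so the largest of these orders tends to infinity.

\section{Twists by a single prime}

To finish the proof of Theorem \ref{main}, we must treat the primes $\ell$ whose factors in $K$ are principal. Here we use a first descent of the kind carried out in \cite{Gr} and \cite{KL}, followed by two known converse theorems.

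Let $B/K$ be the restriction of scalars of $A$ from $H$ to $K$, and let $B^{(d)}$ be its twist by $\chi_d$. The ring $\End_K(B)$ is maximal at $2$, and it has an unramified prime $\fP$ of degree one above $\fp$ (see \cite{BG} and \cite[\S2]{CL}). The Galois module $W=B^{(d)}_{\fP^\infty}$ is $\BQ_2/\BZ_2$, with action given by $\phi_0\chi_d$. Write $r(d)$ for the $\BZ_2$-corank of $\Sel_{\fP^\infty}(B^{(d)}/K)$.

\begin{thm}\label{converse}
{\rm (i) (Burungale--Tian \cite{BT})} If $r(d)=0$, then $L(\phi_0\chi_d,1)\neq0$.

{\rm (ii) (Burungale--Castella--Skinner--Tian \cite{BCST})} If $d<0$ and $r(d)=1$, then $L(\phi_0\chi_d,s)$ has a simple zero at $s=1$.
\end{thm}

\noindent Part (i) is the rank zero converse for CM newforms, which holds at every prime, applied by way of Shapiro's lemma to the theta series of $\phi_0\chi_d$. Part (ii) is the rank one converse for the abelian variety of a self-dual Hecke character of root number $-1$, whose conductor is exactly divisible by the different. It holds at every split prime of good reduction.

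\begin{prop}\label{descent}
Let $\ell\neq q$ be an odd prime. If $\ell\equiv3\bmod4$, then $r(\ell^*)\leq1$. If $\ell\equiv1\bmod4$ and $-q$ is not a fourth power modulo $\ell$, then $r(\ell^*)=0$.
\end{prop}

\begin{proof}
Put $d=\ell^*$, and let $S$ be the $\fP$-component of the $2$-Selmer group of $B^{(d)}/K$. Since $W[2]\simeq\BZ/2\BZ$, we may view $S$ as a group of characters of $K$ of order dividing $2$. Inertia at $\fq$ acts on $W$ through $\{\pm1\}$, non-trivially, and so $W(K)=W[2]$. We therefore have an exact sequence
\[
0\to\BZ/2\BZ\to S\to\Sel_{\fP^\infty}(B^{(d)}/K)[2]\to0 ,
\]
and $r(d)\leq\dim_{\BF_2}S-1$. The image of the first map is generated by the character $\eta=\eta_0\chi_d$ giving the action on $W[4]$, where $\eta_0$ is the reduction of $\phi_0$ modulo $4$. By \eqref{can}, $\eta_0$ has conductor $\fp^2\fq$.

We next describe the local conditions. At a prime of good reduction, the elements of $S$ lie in the flat cohomology of the group scheme extending $W[2]$. This group scheme is \'etale except at $\fp$, where it is $\mu_2$. Hence $S$ is contained in the group $X$ of characters of order dividing $2$ and conductor dividing $\fp^2\fq\ell$. As $h$ is odd, $X$ is the group of such characters of $(\CO_K/\fp^2\fq\ell)^\times/\{\pm1\}$. Its dimension is $2$ if $\ell$ is inert, and $3$ if $\ell$ splits. At a prime $v$ dividing $\fq\ell$, we have $W(K_v)=W[2]$. The local Kummer image is then generated by the restriction of $\eta$, which is ramified at $v$. Thus
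\begin{equation}\label{local}
\text{if $\xi\in S$ is unramified at a prime $v\mid\fq\ell$, then $\xi(v)=1$.}
\end{equation}

Suppose that $\ell\equiv3\bmod4$. If $\ell$ is inert, then $\dim S\leq \dim X=2$. If $\ell$ splits, then $\chi_d(\fq)=-1$ by \eqref{sign}. Hence $\chi_d\in X\setminus S$ by \eqref{local}, and again $\dim S\leq2$.

Suppose next that $\ell\equiv1\bmod4$, and that $-q$ is not a fourth power modulo $\ell$. If $\ell$ is inert, then $\chi_d(\fq)=(\frac\ell q)=-1$, and so $\dim S\leq1$. If $\ell\CO_K=\fl\ov\fl$, then $X$ has the basis $\eta,\xi,\xi'$, where $\xi$ and $\xi'$ are the quadratic characters of conductors $\fl$ and $\ov\fl$, and $\xi\xi'=\chi_d$. By hypothesis, $\varpi$ is a square modulo neither $\fl$ nor $\ov\fl$. Hence $\xi(\fq)=\xi'(\fq)=-1$, and neither $\xi$ nor $\xi'$ lies in $S$. Now $\varpi\equiv-1\bmod\fp^2$ and $\varpi\equiv1\bmod\fp^{*2}$, so that $K(\sqrt\varpi)/K$ has conductor $\fp^2\fq$. There is only one quadratic character of this conductor, namely $\eta_0$. Thus $\eta_0(\fl)=-1$, and $\eta\xi\xi'=\eta_0\notin S$ by \eqref{local}. Since $\eta\in S$, we conclude that $S=\{1,\eta\}$.
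\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The splitting field $\BQ(\sqrt{-1},\sqrt[4]{-q})$ of $x^4+q$ has degree $8$, and it meets $H$ in $K$ because $h$ is odd. The compositum thus has degree $8h$. If $\ell$ does not split completely in it, then at least one of the following three cases occurs.

Suppose first that $\ell$ splits in $K$ and its prime factors are non-principal. By Proposition \ref{generate}, they lie in $\CS_\nu$ for some regular $\nu$, and Theorem \ref{general}(i) applies with $d=\ell^*$.

Suppose next that $\ell\equiv1\bmod4$ and $-q$ is not a fourth power modulo $\ell$. Then $L(\phi_0\chi_{\ell^*},1)\neq0$ by Proposition \ref{descent} and Theorem \ref{converse}(i), and we apply Lemma \ref{conj}(ii).

Suppose lastly that $\ell\equiv3\bmod4$. The root number is $-1$, so that $r(\ell^*)\neq0$ by Theorem \ref{converse}(i). Hence $r(\ell^*)=1$ by Proposition \ref{descent}, and we apply Theorem \ref{converse}(ii) and Lemma \ref{conj}(ii).

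For the final assertion, let $\ell$ be an odd prime which splits completely in $H$. Then $4\ell=u^2+qv^2$ for integers $u,v$ of the same parity. They cannot be odd, since $1+q\equiv0\bmod8$. Thus $\ell$ has the form $x^2+qy^2$.
\end{proof}

We close with two examples. For $q=23$ we have $h=3$, and $H$ is the splitting field of $x^3-x-1$. The odd primes with non-principal factors in $K$ are those modulo which this cubic has no root, namely
\[
3,\ 13,\ 29,\ 31,\ 41,\ 47,\ 71,\ 73,\ \dots
\]
Let $d\equiv1\bmod4$ be, up to sign, any product of distinct primes from this list. By Corollary \ref{cyclic}, the curve $A^{(d)}$ has rank $0$ over the cubic field $F$ if $d>0$, and rank $3$ if $d<0$. In both cases the analytic rank is the same, and the Tate--Shafarevich group is finite.

For $q=7$, the curve $A$ is $y^2=x^3+21x^2+112x$. The prime $53=5^2+7\cdot2^2$ splits completely in $\BQ(\sqrt{-1},\sqrt[4]{-7})$, and the twist $53y^2=x^3+21x^2+112x$ contains the point $(4,4)$, which has infinite order. The hypothesis on $\ell$ in Theorem \ref{main} therefore cannot simply be omitted.

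\begin{thebibliography}{99}

\bibitem{BDP} M. Bertolini, H. Darmon, K. Prasanna, \emph{$p$-adic Rankin $L$-series and rational points on CM elliptic curves}, Pacific J. Math. 260 (2012), 261--303.

\bibitem{BG} J. Buhler, B. Gross, \emph{Arithmetic on elliptic curves with complex multiplication II}, Invent. Math. 79 (1985), 11--29.

\bibitem{BCST} A. Burungale, F. Castella, C. Skinner, Y. Tian, \emph{$p^\infty$-Selmer groups and rational points on CM elliptic curves}, Ann. Math. Qu\'ebec 46 (2022), 325--346.

\bibitem{BF} A. Burungale, M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. 12 (2024); arXiv:2206.09874.

\bibitem{BH} A. Burungale, H. Hida, \emph{Andr\'e--Oort conjecture and nonvanishing of central $L$-values over Hilbert class fields}, Forum Math. Sigma 4 (2016).

\bibitem{BT} A. Burungale, Y. Tian, \emph{A rank zero $p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, Ann. of Math. (2026).

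\bibitem{BT2} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.

\bibitem{CL} J. Coates, Y. Li, \emph{Non-vanishing theorems for central $L$-values of some elliptic curves with complex multiplication II}, arXiv:1904.05756.

\bibitem{CLTZ} J. Coates, Y. Li, Y. Tian, S. Zhai, \emph{Quadratic twists of elliptic curves}, Proc. London Math. Soc. 110 (2015), 357--394.

\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Perspectives in Math. 3, Academic Press, 1987.

\bibitem{Gr} B. Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem{GZ} B. Gross, D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.

\bibitem{Hi} H. Hida, \emph{Non-vanishing modulo $p$ of Hecke $L$-values}, in Geometric aspects of Dwork theory, de Gruyter, 2004, 735--784.

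\bibitem{Ka} N. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. 104 (1976), 459--571.

\bibitem{KL} Y. Kezuka, Y. Li, \emph{Non-vanishing of central $L$-values of the Gross family of elliptic curves}, arXiv:2305.08689.

\bibitem{KoL} V. Kolyvagin, D. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. 1 (1990), 1229--1253.

\bibitem{KrL} D. Kriz, C. Li, \emph{Goldfeld's conjecture and congruences between Heegner points}, Forum Math. Sigma 7 (2019).

\bibitem{MY} S. D. Miller, T. Yang, \emph{Non-vanishing of the central derivative of canonical Hecke $L$-functions}, Math. Res. Lett. 7 (2000), 263--277.

\bibitem{On} K. Ono, \emph{Nonvanishing of quadratic twists of modular $L$-functions and applications to elliptic curves}, J. reine angew. Math. 533 (2001), 81--97.

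\bibitem{OA} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026.

\bibitem{Ro1} D. Rohrlich, \emph{The non-vanishing of certain Hecke $L$-functions at the center of the critical strip}, Duke Math. J. 47 (1980), 223--232.

\bibitem{Ro2} D. Rohrlich, \emph{Galois conjugacy of unramified twists of Hecke characters}, Duke Math. J. 47 (1980), 695--703.

\bibitem{Ru} K. Rubin, \emph{$p$-adic $L$-functions and rational points on elliptic curves with complex multiplication}, Invent. Math. 107 (1992), 323--350.

\bibitem{Sh} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977), 211--221.

\bibitem{Sm} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, arXiv:2503.17619.

\bibitem{Ya} T. Yang, \emph{Nonvanishing of central Hecke $L$-values and rank of certain elliptic curves}, Compositio Math. 117 (1999), 337--359.

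\end{thebibliography}

\end{document}
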